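\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}

\title{Singular fibers of semistable elliptic surfaces of large Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By lifting a Frobenius map and patching it with tame covers, we construct semistable elliptic surfaces over $\bP^1$ with prescribed singular fibers. Noether's formula and Szpiro's inequality are the only obstructions, unless one of $2$, $3$, $5$ divides the number of components of all but boundedly many singular fibers. This also applies to degree sequences of triangulations of the sphere.
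\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\to\bP^1$ be a relatively minimal complex elliptic surface with a section, and suppose that it is semistable and not a product. Its singular fibers are of Kodaira types $I_{n_1},\dots,I_{n_s}$. We call the multiset $\nu=(n_1,\dots,n_s)$ the \emph{configuration} of $X$.

\begin{question}\label{q}
Which multisets of positive integers are configurations?
\end{question}

Noether's formula and Szpiro's inequality give two necessary conditions (see Lemma~\ref{lem:dictionary}):
\begin{enumerate}
\item $n_1+\dots+n_s=12\chi$ for a positive integer $\chi$, namely $\chi=\chi(\mathcal O_X)$;
\item $s\ge 2\chi+2$.
\end{enumerate}
We say that $\nu$ is \textbf{admissible} if it satisfies both.

For $\chi=1$, Question~\ref{q} is answered by the work of Beauville~\cite{Bea}, Persson~\cite{Per} and Miranda~\cite{Mir}. Miranda and Persson~\cite{MP} settled the K3 case $\chi=2$, in which exactly $135$ of the $1242$ admissible multisets fail to occur. For K3 surfaces the surjectivity of the period map turns such questions into lattice theory (see Shimada~\cite{Shi}), but this tool is not available when $\chi\ge3$.

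Through the $j$-invariant, Question~\ref{q} is also a case of the Hurwitz existence problem~\cite{EKS}, with ramification profiles $(2,\dots,2)$, $(3,\dots,3)$ and $\nu$. Song, Wen and Zhang~\cite{SWZ} recently solved that problem in prime degree. Our data have degree divisible by $12$, and they are also excluded from Zieve's conjecture (see~\cite{LSXYZ}), in which every profile is required to have greatest common divisor $1$. In fact infinitely many of them are not realizable: the rotation groups of the Platonic solids give obstructions when nearly all the $n_i$ are divisible by $2$, by $3$ or by $5$ (see Izmestiev~\cite{Izm} and Pakovich~\cite{Pak}). Our main result is that every exception is nearly divisible in this sense.

\begin{theorem}\label{thm:main1}
There is an absolute constant $K$ with the following property. Let $\nu$ be admissible, and suppose that for each $q\in\{2,3,5\}$ at least $K$ entries of $\nu$ are prime to $q$. Then $\nu$ is the configuration of a semistable elliptic surface over $\bP^1$.
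\end{theorem}

There is no restriction on the sizes of the $n_i$, and the extremal case $s=2\chi+2$ is included. If the entries prime to $q$ can be chosen of bounded size, then six of them are enough.

\begin{theorem}\label{thm:main2}
For every $b$ there is a constant $\chi_0(b)$ with the following property. Let $\nu$ be admissible with $\chi\ge\chi_0(b)$, and suppose that for each $q\in\{2,3,5\}$ at least six entries of $\nu$ are prime to $q$ and at most $b$. Then $\nu$ is the configuration of a semistable elliptic surface over $\bP^1$.
\end{theorem}

For instance, all but finitely many admissible multisets with at least six entries equal to $1$ are configurations.

\begin{remark}
Theorem~\ref{thm:main2} is false with three in place of six (Example~\ref{ex:three}). It is also false without the bound $b$, even for configurations whose root lattice embeds primitively in the cohomology lattice (Example~\ref{ex:six}). We do not compute $K$ or $\chi_0(b)$, and we do not classify the nearly divisible configurations. For those, Question~\ref{q} remains open.
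\end{remark}

\subsection{Applications to triangulations of the sphere}

Throughout, a triangulation may have loops and multiple edges. By Euler's formula, the vertex degrees $n_i$ of a triangulation of the sphere satisfy
\begin{equation}\label{eq:euler}
\sum_i(6-n_i)=12.
\end{equation}
We call a multiset $\nu$ of positive integers \textbf{extremal} if it satisfies \eqref{eq:euler}, and we write $|\nu|$ for the sum of its entries. The theorems above follow from their extremal case, which takes the following form.

\begin{theorem}\label{thm:triang}
There are constants $K_0$ and $d_0(b)$ such that an extremal multiset $\nu$ is the degree sequence of a triangulation of the sphere in each of the following cases.
\begin{enumerate}
\item For each $q\in\{2,3,5\}$, at least $K_0$ entries are prime to $q$.
\item We have $|\nu|\ge d_0(b)$ and, for each $q\in\{2,3,5\}$, at least six entries are prime to $q$ and at most $b$.
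\end{enumerate}
\end{theorem}

Dually, such a $\nu$ is the list of face sizes of a cubic planar map. The theorems of Eberhard~\cite{Ebe}, Fisher~\cite{Fis} and Jendrol'~\cite{Jen} realize a list of faces after adding hexagons, and that of DeVos, Georgakopoulos, Mohar and \v S\'amal~\cite{DGMS} does so after adding pentagons and heptagons. Their maps are polyhedral, which ours need not be. In Theorem~\ref{thm:triang} no faces are added.

To prove it, we place a small part of $\nu$ on two explicit covers, which we call caps, in such a way that the remaining entries add up to a prime $p$. We then attach the caps to a lift of the Frobenius map of degree $p$. Realizing branch data by covers with inseparable reduction is the method of~\cite{SWZ}, where the lift comes from a theorem of Wewers~\cite{Wew}. We obtain the lift from a dimension count over $\bZ_p$, in the manner of Mori~\cite{Mor}, and we reach composite degrees by rigid-analytic patching.

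\section{Configurations and rational functions}\label{sec:dictionary}

The \emph{profile} of a rational function over a point is the multiset of its local degrees there. Exponents denote repeated entries. A \emph{Belyi function} is a rational function that is unramified outside $\{0,1,\infty\}$.

\begin{definition}
A multiset $\nu$ with $|\nu|=d$ is \textbf{realizable} if some $f\in\bC(z)$ has profiles $(2^{d/2})$, $(3^{d/3})$ and $\nu$ over $0$, $1$ and $\infty$, respectively.
\end{definition}

We will often use the following form of the Riemann--Hurwitz formula, valid in any characteristic. A separable rational function $f$ satisfies
\begin{equation}\label{eq:RH}
\#f^{-1}\{0,1,\infty\}\ge\deg f+2,
\end{equation}
with equality exactly when $f$ is a tame Belyi function. In particular, a function $f$ that realizes an extremal $\nu$ is a Belyi function, and $f^{-1}[-\infty,0]$ is the graph of a triangulation with vertex degrees $\nu$. The zeros of $f$ are the midpoints of the edges, and the points over $1$ are the centers of the faces. By the Riemann existence theorem, every triangulation of the sphere arises in this way.

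\begin{lemma}\label{lem:dictionary}
Let $\nu$ have $s$ entries and sum $12\chi$. If $\nu$ is realizable, then it is a configuration. If $\nu$ is a configuration, then $s\ge2\chi+2$, and in case of equality $\nu$ is realizable.
\end{lemma}

\begin{proof}
The surfaces in question have Weierstrass equations $y^2=x^3-3Ax+2B$, with $A$ and $B$ coprime binary forms of degrees $4\chi$ and $6\chi$. The configuration is the list of multiplicities of the roots of $B^2-A^3$. A function realizing $\nu$ can be written as $f=B^2/(B^2-A^3)$ for such $A$ and $B$, which proves the first claim. Conversely, a function of this form has at most $6\chi$ points over $0$ and at most $4\chi$ points over $1$. The other claims now follow from \eqref{eq:RH}.
\end{proof}

\begin{lemma}\label{lem:split}
A realizable multiset stays realizable when an entry is split into two positive entries with the same sum.
\end{lemma}

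\begin{proof}
Write the monodromy at $\infty$ as $\sigma\tau$, where $\sigma$ has the new cycle type and $\tau$ is a transposition. Assign $\tau$ to an additional branch point. The resulting cover is connected and still has genus $0$.
\end{proof}

The next two examples explain the hypotheses of our theorems.

\begin{example}\label{ex:three}
The monodromy around an $I_n$ fiber is $T_v^n\colon x\mapsto x+n\det(v,x)v$, for a primitive vector $v\in\bZ^2$. The trace of $T_v^nT_w^{n'}$ is $2-nn'\det(v,w)^2$. Hence, if at most three entries of a configuration are prime to $q$, their vectors are proportional modulo $q$.

For even $k\ge2$, the multiset $(1^3,5^{4k-3},10^k)$ is admissible. If it were a configuration, its monodromy relation modulo $5$ would read $c_1^2+c_2^2+c_3^2=0$ with all $c_i\in\bF_5^\times$. This is impossible.
\end{example}

\begin{example}\label{ex:six}
For $k\ge2$, the multiset $\nu=((4k+1)^5,4k+3,2^{6k-4})$ is admissible and extremal, with $\chi=3k$. Suppose that it is the degree sequence of a triangulation. The two triangles at a vertex of degree $2$ form a bigon, and collapsing the bigon to an edge lowers the degrees of its ends by $2$. Its ends are therefore among the odd vertices. After all these collapses we have a triangulation with six vertices, all of odd degree.

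If one of them has degree $1$, then its neighbor has degree at least $5$. Restoring the bigons does not decrease the difference of these two degrees, which contradicts the shape of $\nu$. So the degrees are $(3^5,9)$, $(3^4,5,7)$ or $(3^3,5^3)$. By Example~\ref{ex:three}, the corresponding $j$-map factors through $X(3)$ with degree $2$ in the first case, and through $X_0(3)$ with degree $6$ in the others. The first forces all entries to be at most $6$. The second forces the entries prime to $3$ to have sum at most $6$. Thus $\nu$ is not a configuration.

On the other hand, the discriminant group of $\bigoplus A_{n_i-1}$ is generated by fewer than $2\chi-2$ elements. By \cite[Corollary~1.12.3]{Nik}, this negative definite lattice embeds primitively in the even unimodular lattice of signature $(2\chi-2,10\chi-2)$.
\end{example}

\section{Attaching caps to a lift of Frobenius}\label{sec:gluing}

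\begin{definition}
A \textbf{cap of type $2$} is a complex Belyi function with profile $(2,\dots,2,e)$ over $0$ and $(3,\dots,3)$ over $1$, where $e$ is odd. A \textbf{cap of type $3$} is one with profile $(2,\dots,2)$ over $0$ and $(3,\dots,3,e')$ over $1$, where $3\nmid e'$. The point of local degree $e$ or $e'$ is the \emph{exceptional point}, and the profile over $\infty$ is the list of \emph{cusps}.
\end{definition}

For example, $z^3/(z^3-1)$ is a cap of type $2$ with cusps $(1^3)$, and $z^2/(z^2-1)$ is a cap of type $3$ with cusps $(1^2)$. This section proves the following criterion.

\begin{proposition}\label{prop:gluing}
Let $\nu=\nu_0\sqcup\nu_2\sqcup\nu_3$ be extremal, where $\nu_2$ and $\nu_3$ are the cusps of caps of types $2$ and $3$. If $p=|\nu_0|$ is a prime greater than $|\nu|/2$, then $\nu$ is realizable.
\end{proposition}

Write $\nu_0=(n_1,\dots,n_t)$, and let $r_2$, $r_3$ be the degrees of the caps. Then $e+e'\le r_2+r_3<p$. Since $6$ divides $|\nu|$, the numbers
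\[
k=(p+e)/2,\qquad l=(p+e')/3
\]
are integers. By \eqref{eq:RH}, the caps have $r_2/6+e/2+1$ and $r_3/6+e'/3+1$ cusps, while $\nu$ has $|\nu|/6+2$ entries. Hence
\begin{equation}\label{eq:count}
k+l+t=p.
\end{equation}

\subsection{An auxiliary cover}

We study the equation
\begin{equation}\label{eq:aux}
P^2U-Q^3V=c\,z^e(z-1)^{e'}\prod_{i=2}^t(1-\gamma_iz)^{n_i}.
\end{equation}
The unknowns are $c,\gamma_2,\dots,\gamma_t$ and monic polynomials $P,Q,U,V$ of degrees $k,l,e',e$. Put $D=p+e+e'$. Both sides have degree less than $D$, so by \eqref{eq:count} this is a system of $D$ equations in $D$ unknowns. Over $\bF_p$ it has the solution
\begin{equation}\label{eq:frob}
P=z^k,\quad Q=(z-1)^l,\quad U=(z-1)^{e'},\quad V=z^e,\quad c=1,\quad\gamma_i=0.
\end{equation}
A \emph{nearby solution} is a solution over a complete discrete valuation ring of residue characteristic $p$ that reduces to \eqref{eq:frob}. For such a solution, let $C$ be the right side of \eqref{eq:aux}, and set
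\[
f=P^2U/C,\qquad\text{so that}\quad f-1=Q^3V/C.
\]
The roots of $PV$ lie in the disc $|z|<1$, and those of $QU$ lie in the disc $|z-1|<1$. The greatest common divisor of the three terms of \eqref{eq:aux} is therefore $z^\alpha(z-1)^\beta$, where $z^\alpha\mid V$ and $(z-1)^\beta\mid U$. We have $\deg f=D-\alpha-\beta$.

\begin{lemma}\label{lem:separable}
If $f$ is separable, then $\alpha=\beta=0$, and $f$ is a tame Belyi function with profiles $(2^k,1^{e'})$, $(3^l,1^e)$ and $\nu_0\sqcup(e,e')$.
\end{lemma}

\begin{proof}
List, with multiplicity, the roots of $P$, $Q$, $U/(z-1)^\beta$ and $V/z^\alpha$, followed by $0,1,\infty,1/\gamma_2,\dots,1/\gamma_t$. This list contains $f^{-1}\{0,1,\infty\}$, and by \eqref{eq:count} it has $\deg f+2$ terms. By \eqref{eq:RH}, the terms are distinct and $f$ is a tame Belyi function. If $\alpha>0$, then $P(0)=0$, and $0$ is listed twice. So $\alpha=0$, and likewise $\beta=0$. The profiles can now be read off from \eqref{eq:aux}; the pole at $\infty$ has order $n_1$.
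\end{proof}

\begin{lemma}\label{lem:lift}
There is a nearby solution over the ring of integers of a finite extension of $\mathbb Q_p$.
\end{lemma}

\begin{proof}
Let $R$ be the complete local ring at \eqref{eq:frob} of the $\bZ_p$-scheme defined by \eqref{eq:aux}. By Krull's theorem $\dim R\ge1$. It is enough to prove that $R/pR$ is Artinian, since $R$ is then finite over $\bZ_p$ and $p$ is not nilpotent in $R$. If it is not Artinian, there is a nonconstant nearby solution over $\overline\bF_p[[\tau]]$.

Suppose that the corresponding $f$ is separable. A tame cover of $\bP^1\setminus\{0,1,\infty\}$ over an algebraically closed extension of $\overline\bF_p$ descends to $\overline\bF_p$ \cite[Expos\'e~XIII]{SGA1}. Thus $f=f_0\circ M$, with $f_0\in\overline\bF_p(z)$ and $M$ a M\"obius transformation. The points $0,1,\infty$ are poles of $f$, so $M$ takes them to poles of $f_0$. Hence $M$ and $f$ are defined over $\overline\bF_p$. Since $P^2U$ is monic and prime to $C$, both polynomials are independent of $\tau$. But their reductions are not coprime, a contradiction.

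Suppose that $f$ is inseparable. Its degree is a multiple of $p$ and is less than $2p$, so it equals $p$. Then $\alpha=e$ and $\beta=e'$, which gives $V=z^e$ and $U=(z-1)^{e'}$. Moreover, $f$ is injective on geometric points. The polynomial $P^2/z^e$ therefore has a single root, and this root is $0$ because $e$ is odd. Thus $P=z^k$. In the same way, $3\nmid e'$ gives $Q=(z-1)^l$. The only pole of $f$ is $\infty$, so all $\gamma_i$ vanish, and finally $c=1$. The solution is constant, again a contradiction.
\end{proof}

From now on $f\in\bC_p(z)$ is the function given by Lemma~\ref{lem:lift}. Lemma~\ref{lem:separable} applies to it.

\begin{lemma}\label{lem:disc}
There are an open disc $\Delta_0\subset\{|z|<1\}$ centered at $0$, a number $\varepsilon<1$ and an isomorphism $u\colon\Delta_0\to\{\varepsilon<|u|\le\infty\}$ such that $f=u^e$ on $\Delta_0$. Similarly, there is an open disc $\Delta_1\subset\{|z-1|<1\}$ centered at $1$, with a coordinate of the same kind in which $f-1=u^{e'}$.
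\end{lemma}

\begin{proof}
The ramification of $f$ determines the divisor of $df$, so
\[
\frac{zf'}{f}=\frac{\kappa\,Q^2}{(z-1)\,PU\prod_{i\ge2}(1-\gamma_iz)}
\]
for a constant $\kappa$. Hence $|zf'/f|=|\kappa|/|P(z)|$ for $|z|<1$.

Take a circle $|z|=r<1$ that contains no root of $P$, and let $j$ be the number of roots inside it. On this circle $f$ is a constant times $z^{2j-e}(1+h)$, with $|h|<1$. Thus
\[
|zf'/f-(2j-e)|<1.
\]
Let $\rho>0$ be the smallest absolute value of a root of $P$. Taking $r<\rho$ and using $p\nmid e$, we find $|\kappa|=|P(0)|$. For $r>\rho$ we have $|P(z)|>|P(0)|$, so $p$ divides $2j-e$. This integer is odd and lies in $(-p,p]$, so $j=k$. Therefore all roots of $P$ have absolute value $\rho$.

On $\Delta_0=\{|z|<\rho\}$ we now have $f=c_0z^{-e}(1+h)$, with $h(0)=0$, $|h|<1$ and $|c_0|=\rho^{p+e}$. Since $p\nmid e$, we may take $u=c_0^{1/e}z^{-1}(1+h)^{1/e}$ and $\varepsilon=\rho^{p/e}$. At $z=1$ the same proof applies to $f-1$, with $Q$ in place of $P$ and the nonzero integer $3j-e'$ in place of $2j-e$.
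\end{proof}

\subsection{Patching}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
Identify $\bC$ with $\bC_p$ as a field, and let $\varphi\colon Y\to\bP^1$ be the cap of type $2$. Its degree is less than $p$, so its monodromy group has order prime to $p$. Such a Belyi function has good reduction (\cite[Expos\'e~XIII]{SGA1}, \cite{Bec}): in a suitable coordinate on $Y$, its reduction has the same degree and the same three profiles. The residue disc of the exceptional point then contains no other zero or pole. It therefore has a coordinate $u$, identifying it with $\{|u|<1\}$, in which $\varphi=u^e$.

Remove the closed disc $\{|u|\ge1\}\subset\Delta_0$ from the source of $f$, and remove the closed disc $\{|u|\le\varepsilon\}$ from $Y$. Glue the two remaining pieces along the annulus $\{\varepsilon<|u|<1\}$. Since $f=\varphi$ there, we obtain a smooth connected rigid curve with a map $F$ to $\bP^1$.

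Let $x$ be the coordinate on the target. Over $\{|x|<1\}$, the map $F$ is the disjoint union of $f$ and of $\varphi$, with the component $\{|u|<1\}$ of $\varphi$ omitted. Over $\{|x|>\varepsilon^e\}$, it is the disjoint union of $\varphi$ and of $f$, with the component $\Delta_0$ of $f$ omitted. So $F$ is finite, and it is algebraic by rigid GAGA (see \cite{FvdP}).

The ramification of $F$ is that of $f$ and $\varphi$ together, except that three things have been removed: the exceptional point of $\varphi$, the pole of $f$ at $0$, and the $e$ simple points of $f$ over $1$, which are given by $u^e=1$. The disc $\Delta_1$ is untouched. Attaching the cap of type $3$ to it in the same way removes the exceptional point of that cap, the pole of $f$ at $1$, and the $e'$ simple zeros of $f$.

The result is a connected cover, unramified outside $\{0,1,\infty\}$, with profiles $(2,\dots,2)$, $(3,\dots,3)$ and $\nu$. It has genus $0$ because $\nu$ is extremal.
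\end{proof}

\section{Constructing caps}\label{sec:caps}

To apply Proposition~\ref{prop:gluing}, we need caps whose total degree runs through a long arithmetic progression.

\subsection{Caps modeled on the Platonic solids}

Fix $m\in\{2,3,4,5\}$. Let $\Pi$ be the regular triangulation of the round sphere $S^2$ whose vertices have degree $m$; for $m=2$ its faces are two hemispheres. Its rotation group $G$ has order $6$, $12$, $24$ or $60$, and the quotient map $\pi\colon S^2\to S^2/G=\bP^1$ is the Belyi function of $\Pi$.

We build spherical cone surfaces with holonomy in $G$, using the classical operation of \emph{grafting} (see \cite{GKM}). To graft along an arc that develops injectively into $S^2$, cut the surface open along the arc and sew in a copy of $S^2$ that has been slit along its image. This adds $2\pi$ to the angle at each end and creates no other cone point.

For each pair of distinct points $a,b\in S^2$, fix a shortest arc $[a,b]$. If $a,b,c$ are distinct, then either the path $[a,b][b,c][c,a]$ is a Jordan curve, or one of its three arcs is the union of the other two. We define the \emph{triangle} $(a,b,c)$ to be the region to the left of the path in the first case, and the sphere slit along the path in the second. In both cases it is a disc with these three oriented sides, and its angles lie in $(0,2\pi]$.

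\begin{lemma}\label{lem:cone}
Let $j\in\{2,3\}$, let $n_1,\dots,n_j$ be prime to $m$, and let $g_i\in G$ be the rotation through $2\pi n_i/m$ about a vertex $v_i$ of $\Pi$. Suppose that $g_j\cdots g_1$ is nontrivial and fixes a point $w_0$ that is the midpoint of an edge (resp.\ the center of a face). Put $w_i=g_iw_{i-1}$, and suppose that $w_i\ne w_{i-1}$ for all $i$.

Then there is a cap of type $2$ (resp.\ $3$), of degree at most $60(1+\sum n_i)$, whose cusps are $n_1,\dots,n_j$ and copies of $m$. It contains a loop, based at the exceptional point, that develops onto $[w_0,w_1]$.
\end{lemma}

\begin{proof}
Consider the triangles $(v_i,w_{i-1},w_i)$. If $j=2$, glue them along $[w_0,w_1]$. If $j=3$, glue them to the three sides of the triangle $(w_0,w_2,w_1)$. This gives a disc. Since $g_i$ moves $w_{i-1}$, that point is not antipodal to $v_i$, so $g_i$ carries $[v_i,w_{i-1}]$ to $[v_i,w_i]$. Identify these sides in pairs. We obtain a sphere $\Sigma$ whose cone points are the $v_i$ and one point $w$, the common image of the $w_i$.

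The angle at $v_i$ is at most $2\pi$ and is congruent to $2\pi n_i/m$ modulo $2\pi$. Graft along $[v_i,w_i]$ until it equals $2\pi n_i/m$. All the gluing maps lie in $G$, so $\pi$ induces a branched cover $\Sigma\to\bP^1$. Away from the cone points it has the same local degrees as $\pi$, and at $v_i$ it has a pole of order $n_i$. The holonomy around $w$ is $(g_j\cdots g_1)^{\pm1}\neq1$, so the local degree at $w$ is not divisible by $2$ (resp.\ $3$). Thus we have a cap.

The surface $\Sigma$ consists of at most $1+\sum n_i$ pieces, each of area at most $4\pi$. This bounds the degree. The required loop is the seam along $[w_0,w_1]$.
\end{proof}

\begin{proposition}\label{prop:caps}
Let $n_1,\dots,n_6$ be prime to $m$, and let $d$ be a multiple of $6$. There are caps of types $2$ and $3$, of total degree $r\le60(2+\sum n_i)$, such that $d-r$ is prime to $|G|$. Together their cusps consist of a submultiset of $(n_1,\dots,n_6)$ and copies of $m$.

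For every $j\ge0$, the degree of the cap of type $2$ can be raised by $|G|j$ in the following ways:
\begin{enumerate}
\item by adding at most $12j$ cusps equal to $m$;
\item if $m\le4$ or all $n_i$ equal $6$, by adding at most $48$ cusps equal to $m$ and at most $10j$ cusps equal to $6$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find rotations for Lemma~\ref{lem:cone} when the entries involved are all $\equiv1\pmod m$. Let $abc$ be a counterclockwise face of $\Pi$. The rotations about $a$, $c$, $b$, in this order, move the midpoint of $ab$ to those of $ac$, $cb$ and $ba$. Their product takes $a$ to $b$, so it is nontrivial. Hence three such entries give a cap of type $2$. Next, the rotation about $a$ takes the face on the right of $ab$ to the face on its left, and the rotation about $b$ takes it back. The product moves $a$, so two such entries give a cap of type $3$. For entries $\equiv-1\pmod m$ we use the mirror images.

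If $m\le4$, every $n_i$ is $\pm1$ modulo $m$. Three of them have the same residue, and so do two of the other three. This gives the two caps. A cap of type $2$ has odd degree divisible by $3$, and a cap of type $3$ has even degree prime to $3$. So $d-r$ is prime to $6$.

If $m=5$, then $G=A_5$, and the rotations through $2\pi n_i/5$ about the vertices form a conjugacy class. They fix no midpoint and no center. Only two irreducible characters are nonzero on elements of both orders $3$ and $5$: the trivial one, and the one of degree $4$, which takes the values $0,1,-1$ on elements of orders $2,3,5$. For triples of classes of orders $(5,5,3)$, $(5,3,2)$ and $(5,3,3)$, the character sum in Frobenius's formula is therefore $5/4$, $1$ and $3/4$. All three are positive. So we can choose $g_2g_1$ of order $3$, and then $g_3g_2g_1$ of order $2$ or $3$ as we wish.

We build the cap of type $2$ from $n_1,n_2,n_3$, using the first paragraph if all $n_i$ equal $6$. We build the cap of type $3$ either from $n_4,n_5$ or from $n_4,n_5,n_6$. The two resulting values of $r$ differ by $n_6$ modulo $5$, so one of them makes $d-r$ prime to $5$.

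For (1), graft $j$ times along the loop in Lemma~\ref{lem:cone}. Each graft adds $4$ to $e$ and creates $|G|/m\le12$ cusps equal to $m$.

For (2), note that the cap contains a loop at its exceptional point that develops onto an arc $\beta$ of the following kind: $\beta$ runs inside a face of $\Pi$, avoids the center, and joins the midpoints of two sides. If $m\ge3$, take $\beta=[w_0,w_1]$. If $m=2$, the triangle $(w_0,w_2,w_1)$ is a whole face, and we take an arc inside it.

Let $\Pi_k$ be obtained by dividing each face of $\Pi$ into $k^2$ triangles in the standard way. Its Belyi function has degree $|G|k^2$, and its new vertices have degree $6$. The path $\pi(\beta)$ lifts to an embedded arc in a face of $\Pi_k$, joining two distinct midpoints. Cut $\Pi_k$ along this arc, cut the cap along the loop, and reglue crosswise. This replaces the loop by a bigon, so the surface is again a sphere. The two maps to $\bP^1$ agree on the seams, and $e$ increases by $4$. We get a cap of type $2$ that has gained exactly the cusps of $\Pi_k$ and that again contains a loop over $\beta$. Since $j$ is a sum of four squares, at most four such steps prove (2).
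\end{proof}

\subsection{Caps with simple poles}

The value $m=1$ corresponds to no Platonic solid, and we treat it separately.

\begin{lemma}\label{lem:lattes}
For every positive $r\equiv5\pmod6$ there are caps of types $2$ and $3$, of total degree $r$, whose cusps together are five copies of $1$ and copies of $6$.
\end{lemma}

\begin{proof}
Every positive integer is of the form $a^2+2b^2+3c^2+6h^2$ (see \cite{Ram,Dic}). For our $r$, reduction modulo $3$ shows that $3\mid a$. Hence $r=3N_1+2N_2$, where $N_1=c^2+3(a/3)^2$ and $N_2=b^2+3h^2$ are norms from $\bZ[\omega]$, with $\omega=e^{2\pi i/3}$. Necessarily $N_1$ is odd and $3\nmid N_2$.

Identify the quotient of $\bC/\bZ[\omega]$ by the sixth roots of unity with $\bP^1$, so that the stabilizer order $o(x)$ is $2,3,6$ at $x=0,1,\infty$. Multiplication by an element of norm $N_i$ induces a map $L_i$ of degree $N_i$, whose local degree at $x$ is $o(L_i(x))/o(x)$. Both maps fix $\infty$. Moreover, $L_1$ fixes $0$ and $L_2$ fixes $1$. The required caps are $L_1(z^3/(z^3-1))$ and $L_2(z^2/(z^2-1))$.
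\end{proof}

\begin{lemma}\label{lem:tree}
Let $n_1,\dots,n_t\ge6$ have sum $S>0$. There is an interval in $[0,3S]$ of length at least $3S/4$ in which every odd multiple of $3$ is the degree of a cap of type $2$ whose cusps are $n_1,\dots,n_t$ and copies of $1$.
\end{lemma}

\begin{proof}
We draw the preimage of $[1,\infty]$, with black vertices over $1$ and white vertices over $\infty$. A face with boundary length $2e$ is a zero of order $e$.

Take white vertices $v_1,\dots,v_t$, and join each consecutive pair through a black vertex that also carries one white leaf. Bring the degree of $v_i$ up to $n_i$ by attaching, in consecutive positions, black vertices that carry two white leaves each. This is a plane tree with $S-t+1$ black vertices, all of degree $3$.

Now replace two neighboring pendant black vertices at some $v_i$ by a single black vertex, joined to $v_i$ by two edges and carrying one white leaf between them. This removes three edges and creates a face of boundary length $4$. We can do this $k$ times, for any $k$ up to $\sum\lfloor(n_i-2)/2\rfloor\ge S/4$. The resulting Belyi function has degree $r=3(S-t+1-k)$ and profile $(2^k,r-2k)$ over $0$. It is a cap of type $2$ when $r$ is odd.
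\end{proof}

\section{Two direct constructions}\label{sec:direct}

In two situations we construct the triangulation without caps. In the first, $\nu$ consists mostly of ones and a few very large entries.

\begin{proposition}\label{prop:ones}
Let $\nu$ be extremal. Suppose that it consists of copies of $1$, of entries $a_1,\dots,a_h$ with $h\ge1$, and of further entries greater than $1$ with sum $S$. If $a_i\ge5S+26$ for all $i$, then $\nu$ is realizable.
\end{proposition}

\begin{proof}
We use one move. Double an edge $uv$, draw a loop at $u$ inside the resulting bigon, and join $u$ to a new vertex inside the loop. This creates a vertex of degree $1$, adds $4$ to the degree of $u$ and adds $1$ to the degree of $v$. Applied to a loop, it adds $5$ to the degree of the base point.

Start with $h$ nested loops, based at vertices $v_1,\dots,v_h$. Fill each annulus between them with two triangles, and put a vertex of degree $1$ in each of the two end discs. Every $v_i$ has degree at most $6$. For each further entry $n$, apply the move to a loop at $v_1$, creating a vertex $x$. Then apply it $n-1$ times to an edge $v_1x$, with $u=v_1$. Now $x$ has degree $n$, and $v_1$ has gained at most $5n$.

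For $i=1,\dots,h-1$ in turn, at most four moves on an edge $v_iv_{i+1}$, with $u=v_{i+1}$, achieve $\deg v_i\equiv a_i\pmod5$. Both $\nu$ and the current degrees satisfy \eqref{eq:euler}, so $\deg v_h\equiv a_h\pmod5$ as well. At this stage $\deg v_i\le5S+26$, and moves on loops raise each $\deg v_i$ to $a_i$. The number of vertices of degree $1$ is then correct by \eqref{eq:euler}.
\end{proof}

In the second situation, all but boundedly many entries equal $6$. When all entries are at least $3$, statements of the following kind go back to \cite{Fis,Jen}. Our proof allows the entries $1$ and $2$, and it uses Thurston's description of triangulations as lattice points \cite{Thu}.

\begin{proposition}\label{prop:flat}
Let $(n_1,\dots,n_t)$ be extremal, with at least six odd entries and at least six entries prime to $3$. Then $(n_1,\dots,n_t,6^h)$ is realizable for all large $h$.
\end{proposition}

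\begin{proof}
For distinct $a_i\in\bC$, the metric $\prod|z-a_i|^{n_i/6-1}|dz|$ makes $\bP^1$ a flat sphere with cone angles $\pi n_i/3$. Cut it along disjoint piecewise geodesic arcs from $a_t$ to the other cone points, and develop the resulting disc into $\bC$. Let $z_i$ be the image of $a_i$ for $i<t$, and let $w_0,\dots,w_{t-1}=w_0$ be the images of $a_t$. After renumbering and translating, we have
\begin{equation}\label{eq:polygon}
w_0=w_{t-1}=0,\qquad w_i-z_i=\zeta_i(w_{i-1}-z_i),\qquad\zeta_i=e^{\pi\sqrt{-1}\,n_i/3}.
\end{equation}
Let $W$ be the complex vector space of solutions $x=(z_i,w_i)$ of \eqref{eq:polygon}. The solutions with coordinates in $\bZ[\omega]$ form a full lattice $\Lambda\subset W$. Put $\langle a,b\rangle=\frac2{\sqrt3}\operatorname{Im}(\bar ab)$ and
\[
B(x,x')=\sum_{i=1}^{t-1}\langle w_i'-w_{i-1}',z_i\rangle.
\]
This form is integral on $\Lambda$. Summing the identities $\langle w_i-z_i,w_i'-z_i'\rangle=\langle w_{i-1}-z_i,w_{i-1}'-z_i'\rangle$ shows that it is symmetric.

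Choose a geodesic triangulation of our flat sphere that contains the cuts. Given a solution $x$ close to the original one, move the developed vertices slightly, so that the corners are at the new $z_i$, $w_i$ and the banks of the $i$th cut correspond under rotation by $\zeta_i$ about $z_i$. The triangles reglue to a flat sphere with the same cone angles. By scaling, we get such a sphere for every $x$ in a nonempty open cone $\Omega\subset W$. The two banks of a cut are congruent, so by Green's formula we may replace them by their chords when computing the area. The area is therefore that of $B(x,x)$ unit equilateral triangles.

If $x\in\Lambda\cap\Omega$, the tiling of $\bC$ by unit triangles with vertices in $\bZ[\omega]$ pulls back to a triangulation of the sphere. Its degrees are $(n_1,\dots,n_t,6^h)$, where $B(x,x)=2(t+h-2)$. Since $\Omega$ meets every coset of $2\Lambda$ in $\Lambda$, the form $Q(x)=B(x,x)/2$ is integral on $\Lambda$. It remains to show that $Q$ takes every large integer value on $\Lambda\cap\Omega$.

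Fix a prime $q$. We choose $I\subset\{1,\dots,t-1\}$ such that the elements $1-\zeta_i$, for $i\in I$, and $1-\prod_I\zeta_i$ are units in $\bZ[\omega]\otimes\bZ_q$. For odd $q$, take five indices with $n_i$ odd. For $q=2$, take three or four indices such that the $n_i$ and their sum are prime to $3$. Let $\Lambda_I$ be the sublattice on which $z_i=w_{i-1}=w_i$ for all $i\notin I$, and number the elements of $I$ as $1,\dots,j$ in order. On $\Lambda_I\otimes\bZ_q$, the points $w_1,\dots,w_{j-1}$ are free coordinates, and
\[
B(x,x')=\sum_{i=1}^{j-1}\langle w_i',z_i-z_{i+1}\rangle.
\]
If $x$ lies in the radical modulo $q$, then all $z_i$ are congruent to a single $z$. By \eqref{eq:polygon} we have $(1-\prod_I\zeta_i)z\equiv0$, so $x\equiv0$. Thus $\Lambda_I\otimes\bZ_q$ is even and unimodular of rank $2j-2\ge4$.

It follows that $Q$ has rank at least $8$ and splits off a hyperbolic plane over every $\bZ_q$. Its singular series is therefore bounded below by a positive constant, uniformly in the value represented. Fix $x_0\in\Omega$ with $Q(x_0)=1$. The Hardy--Littlewood asymptotic formula for nondegenerate forms in at least five variables \cite[Theorem~4]{HB} applies to $\Lambda$ modulo its radical. For any given neighborhood of $x_0$ and every large $N$, it gives a solution of $Q(x)=N$ such that $x/\sqrt N$ lies in that neighborhood modulo the radical. Adding a suitable lattice vector from the radical moves $x$ into $\Omega$.
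\end{proof}

\section{Proofs of the main theorems}

For an extremal $\nu$, write $d=|\nu|$, and let $a$ be the number of entries that are at most $5$. From \eqref{eq:euler} we get
\begin{equation}\label{eq:budget}
\sum_{n_i>6}(n_i-6)\le5a,\qquad\sum_{n_i\ne6}n_i\le40a.
\end{equation}

\begin{proposition}\label{prop:sequence}
Take a sequence of extremal multisets with $a\to\infty$. Suppose that, for each $q\in\{2,3,5\}$, they have six entries that are prime to $q$ and of size $o(a)$. Then some member of the sequence is realizable.
\end{proposition}

\begin{proof}
We pass to subsequences freely. For $1\le m\le5$, we may assume that the number of entries equal to $m$ is $(\tau_m+o(1))d$. We will use the prime number theorem in the following form. For a fixed modulus and a fixed $\eta>0$, every subinterval of $[d/2,d]$ of length $\eta d$ contains a prime in each invertible residue class, once $d$ is large.

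\emph{Case 1: $\tau_m>0$ for some $m\ge2$.} Apply Proposition~\ref{prop:caps} to six entries prime to $m$ of size $o(a)$. The caps have total degree $r=o(d)$. Choose $0\le j\le\tau_md/1000$ such that $d-r-|G|j$ is prime, and enlarge the cap of type $2$ by Proposition~\ref{prop:caps}(1). The caps now use at most $r+12j$ copies of $m$, so their cusps form a submultiset of $\nu$. Their total degree is less than $d/2$, and Proposition~\ref{prop:gluing} applies.

\emph{Case 2: all $\tau_m$ vanish.} By \eqref{eq:budget}, there are $(1/6+o(1))d$ entries equal to $6$. We may assume that a fixed $m\le5$ occurs at least $a/5$ times.

If $m\ge2$, apply Proposition~\ref{prop:caps} to six entries prime to $m$ of size $o(a)$, taking them all equal to $6$ when $m=5$. Then $r=o(a)$. Choose $0\le j\le d/1000$ such that $d-r-|G|j$ is prime, and enlarge the cap by Proposition~\ref{prop:caps}(2). This uses at most $r+48=o(a)$ copies of $m$ and at most $d/100+6$ copies of $6$, so Proposition~\ref{prop:gluing} applies.

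If $m=1$, choose a prime $p\equiv1\pmod6$ between $0.8d$ and $0.9d$. Proposition~\ref{prop:gluing} then applies to the caps of total degree $d-p$ from Lemma~\ref{lem:lattes}.

\emph{Case 3: $\tau_1>0$, and $\tau_m=0$ for $m\ge2$.} Put $\delta=\tau_1/20$. We may assume that the entries in $[6,\delta d]$ have sum $(\sigma+o(1))d$.

If $\sigma>0$, choose some of these entries with sum $S$ between $\min(\sigma/2,\delta)\,d$ and $2\delta d$. Lemma~\ref{lem:tree} gives a cap of type $2$, of degree $r\le6\delta d$, such that $d-2-r$ is a prime $\equiv1\pmod6$. Take $z^2/(z^2-1)$ as the cap of type $3$. The two caps use at most $r+2$ ones, and Proposition~\ref{prop:gluing} applies.

If $\sigma=0$, the entries in $[2,\delta d]$ have sum $o(d)$. Since $\tau_1>0$, equation \eqref{eq:euler} forces some entry to exceed $\delta d$. Now apply Proposition~\ref{prop:ones}, taking the $a_i$ to be the entries greater than $\delta d$.
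\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}]
Suppose that no $K_0$ works. Then there is a sequence of nonrealizable extremal multisets, the $k$th of which has at least $k$ entries prime to $q$ for each $q\in\{2,3,5\}$. By \eqref{eq:budget} there are at most $6a$ odd entries, so $a\to\infty$. If $n$ is the sixth smallest entry prime to $q$, then \eqref{eq:budget} gives $(k-5)(n-6)\le5a$, so $n=o(a)$. This contradicts Proposition~\ref{prop:sequence}.

Suppose that no $d_0(b)$ works, and take a sequence of counterexamples with $d\to\infty$. By Proposition~\ref{prop:sequence}, the number $a$ stays bounded. By \eqref{eq:budget}, the entries different from $6$ are then constant along a subsequence. This contradicts Proposition~\ref{prop:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Put $K=18K_0$. Then $12\chi\ge K$, so $2\chi\ge3K_0$. For each $q\in\{2,3,5\}$, mark $K_0$ entries prime to $q$. Merge unmarked entries, two at a time, until exactly $2\chi+2$ entries remain. The new multiset is extremal, and it is realizable by Theorem~\ref{thm:triang}(1). By Lemma~\ref{lem:split}, so is $\nu$, and by Lemma~\ref{lem:dictionary} it is a configuration.
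\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $\chi_0(b)=\max(9,d_0(b))$. For each $q\in\{2,3,5\}$, mark six entries that are prime to $q$ and at most $b$. Then argue as in the previous proof, using Theorem~\ref{thm:triang}(2).
\end{proof}

\end{document}
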